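\documentclass[reqno]{amsart}
\usepackage[british]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,tikz-cd,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{cons}[equation]{Construction}
\newtheorem{rec}[equation]{Recollection}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\DPerm}{\mathcal{D}\mathsf{Perm}}
\newcommand{\perm}{\mathsf{perm}}
\newcommand{\DM}{\mathcal{DM}}
\newcommand{\DMeff}{\mathcal{DM}^{\mathrm{eff}}}
\newcommand{\DAM}{\mathcal{DAM}}
\newcommand{\Kb}{\mathcal{K}_{\mathrm{b}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
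\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Sh}{\mathcal{S}\mathrm{h}_{\mathrm{Nis}}}
\newcommand{\Sm}{\mathsf{Sm}}
\newcommand{\Et}{\textsf{\textup{\'Et}}}
\newcommand{\SmCor}{\mathsf{SmCor}}
\newcommand{\EtCor}{\textsf{\textup{\'EtCor}}}
\newcommand{\Cons}{\mathsf{Cons}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\Rtr}{R^{\mathrm{tr}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\piet}{\pi_1^{\textup{\'et}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title[Artin motives and the Galois category]{Artin motives and permutation modules \\ of the Galois category}
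\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe Nisnevich Artin motives with arbitrary coefficients over any noetherian scheme $S$ of finite dimension. In the first part, we show that the effective Voevodsky motives generated by all étale $S$-schemes are the derived permutation modules of the Galois category of $S$, and that they form a symmetric monoidal localisation of all effective motives.

In the second part, we turn to smooth Artin motives, which Fuhrmann identifies with derived permutation modules of $\piet(S)$. This identification fails for a nodal cubic. We give a description that holds over every base and determine exactly when it reduces to Fuhrmann's. It does so over all connected smooth $S$-schemes if and only if $S$ is geometrically unibranch.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Voevodsky observed in \cite[\S3.4]{Voe00} that the zero-dimensional part of his category of motives over a field $\mathbb F$ belongs to representation theory. In the form given by Balmer--Gallauer \cite[\S7]{BG23}, the motives of étale $\mathbb F$-schemes with coefficients in a commutative ring $R$ generate the derived category of permutation modules of the absolute Galois group:
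\begin{equation}\label{eq:field}
\DAM(\mathbb F;R)\simeq \DPerm(G_{\mathbb F};R).
\end{equation}
Over a base scheme $S$ the left-hand side has two successors. They are localising subcategories of the effective Nisnevich motives of Cisinski--Déglise \cite{CD19}:
\[\DAM(S;R)\subseteq \DM^0(S;R)\subseteq \DMeff(S;R).\]
The category $\DAM(S;R)$ of \emph{smooth Artin motives} is generated by the finite étale $S$-schemes. The category $\DM^0(S;R)$ of \emph{Artin motives} is generated by all étale $S$-schemes. Fuhrmann \cite[Theorem 5.19]{Fuh26} states that for every connected noetherian $S$ of finite dimension there is a symmetric monoidal equivalence
\begin{equation}\label{eq:fuhrmann}
\DAM(S;R)\simeq \DPerm(\piet(S);R).
\end{equation}
This is false in the stated generality. The proof quotes from \cite[Theorem 11.2.14]{CD19} the vanishing of $\Hom(\one,\Sigma^n\one)$ for $n\neq 0$. We will see that this group is $H^n_{\mathrm{Nis}}(S,R)$, and for a nodal cubic and $n=1$ it is $R$ (Example \ref{ex:nodal}). Moreover, even over a regular base the fundamental group is too coarse to describe the larger category $\DM^0(S;R)$. We are led to ask:
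\begin{center}
\emph{Which representation theory governs Artin motives over an arbitrary base?}
\end{center}
Our answer uses the \emph{Galois category} $\Gal(S)$ of Barwick--Glasman--Haine \cite{BGH}. Its objects are the geometric points of $S$ and its morphisms are étale specialisations. It is a cofiltered limit of finite categories $\Pi_i$, and its finite continuous representations are the constructible sheaves of sets on $S$. We define derived permutation modules for each $\Pi_i$ and put
\[\DPerm(\Gal(S);R):=\colim_i\,\DPerm(\Pi_i;R).\]
Each term is the derived category of an explicit $R$-algebra which is free of finite rank (Proposition \ref{prop:yoshida}). For a field the colimit is the right-hand side of \eqref{eq:field}.

\begin{thm*}[Theorem \ref{thm:main}]
Let $S$ be a noetherian scheme of finite Krull dimension and let $R$ be a commutative ring. Then there is a symmetric monoidal equivalence
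\[\DM^0(S;R)\simeq \DPerm(\Gal(S);R).\]
\end{thm*}

\noindent Concretely, compact Artin motives are, up to retracts, bounded complexes of sheaves $R[F]$ with $F$ a constructible sheaf of sets, modulo the complexes whose stalks are contractible as complexes of Galois modules. We also characterise Artin motives without reference to generators.

\begin{thm*}[Theorem \ref{thm:reflection}]
An effective motive over $S$ is an Artin motive if and only if, as a sheaf on smooth $S$-schemes, it inverts all smooth morphisms with geometrically connected fibres. The inclusion $\DM^0(S;R)\subseteq\DMeff(S;R)$ has a symmetric monoidal left adjoint, which sends the motive of $X$ to $R[\pi_0(X/S)]$.
\end{thm*}

\noindent Here $\pi_0(X/S)$ is the sheaf of connected components of the geometric fibres. With these results in hand we return to \eqref{eq:fuhrmann}:
\begin{center}
\emph{Over which schemes does the fundamental group suffice \\ for smooth Artin motives?}
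\end{center}

\begin{thm*}[Theorems \ref{thm:smooth} and \ref{thm:unibranch}]
Assume in addition that $S$ is connected, and let $G=\piet(S)$. For $H\leq G$ open, let $S_H$ be the corresponding cover of $S$.
\begin{enumerate}
\item There is a commutative algebra $A_S$ in $G$-spectra with $A_S^H\simeq\RG_{\mathrm{Nis}}(S_H,R)$ and a symmetric monoidal equivalence $\DAM(S;R)\simeq\Mod_{A_S}(\Sp^G)$.
\item The canonical functor $\DPerm(G;R)\to\DAM(S;R)$ is an equivalence if and only if $H^n_{\mathrm{Nis}}(S_H,R)=0$ for all $H$ and all $n>0$.
\item For $R\neq0$, the equivalence \eqref{eq:fuhrmann} holds over every connected smooth $S$-scheme if and only if $S$ is geometrically unibranch.
\end{enumerate}
\end{thm*}

\noindent In particular \eqref{eq:fuhrmann} holds for normal schemes. In general $A_S$ can be complicated even when $G$ is trivial: the cochain algebra of every simply connected finite complex occurs (Example \ref{ex:complex}).

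The proofs rest on two observations. First, distinguished Nisnevich squares are pushouts along monomorphisms in the étale topos, so they can be read off from $\Gal(S)$. Second, although constant sheaves may have higher Nisnevich cohomology, this cohomology is unchanged by smooth morphisms with geometrically connected fibres.

The closest earlier work is \cite{Fuh26}. We use its framework, and the monadicity argument for (1) is taken from there; what is new in (1) is the computation of the algebra. For the étale topology, Artin motives over a base have been studied by Ayoub--Zucker \cite{AZ12}, Pepin Lehalleur \cite{PL19}, Ruimy \cite{Rui22} and Tubach \cite{Tub24}. In particular, Ruimy identifies smooth étale Artin motives over a regular base with ind-lisse sheaves, for suitable coefficients in which the residue characteristics are invertible. Over a field and for the étale topology, the left adjoint $\pi_0$ goes back to Ayoub--Barbieri-Viale \cite{ABV09}. Our Proposition \ref{prop:acyclic} is a Nisnevich counterpart of a statement on rational motivic cohomology in \cite[Proposition B.5]{PL19}. The group $H^1_{\mathrm{Nis}}(-,\mathbb Z)$ of a singular scheme was studied by Weibel \cite{Wei91}. We make no claims about étale or non-effective motives.

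\medskip
\noindent\textbf{Organisation of the paper.} Sections \ref{sec:finite} and \ref{sec:galois} introduce derived permutation modules for finite categories and for the Galois category. Section \ref{sec:transfers} identifies the latter with sheaves with transfers on the small Nisnevich site. Section \ref{sec:artin} proves the first two theorems. Section \ref{sec:smooth} treats smooth Artin motives and gives the counterexamples.

\medskip
\noindent\textbf{Notations and conventions.} We use $\infty$-categories as in \cite{Lur17,Lur18} and write $\map$ for mapping spectra. Throughout, $R$ is a commutative ring and $S$ is a noetherian scheme of finite Krull dimension. The categories $\Sm_S$ and $\Et_S$ consist of the smooth, respectively étale, separated $S$-schemes of finite type. For a point $s$ we write $\bar s$ for a separable closure and $G_s$ for the absolute Galois group of $\kappa(s)$. Connected schemes are non-empty. From now on all cohomology is Nisnevich cohomology.

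\section{Permutation modules for finite categories}\label{sec:finite}

In this section we extend derived permutation modules from finite groups to finite categories. We first fix some categorical notation.

\begin{rec}\label{rec:categories}
For a small additively symmetric monoidal category $\mathcal A$, let $\cK=\Kb(\mathcal A)$ be the stable $\infty$-category of bounded complexes up to homotopy. Then $\Ind\cK$ is the category of additive presheaves of spectra on $\mathcal A$. For a thick tensor ideal $\cN\subseteq\cK$, the functor $\Ind\cK\to\Ind(\cK/\cN)$ is a symmetric monoidal localisation with kernel $\Ind\cN$, and $\cK\cap\Ind\cN=\cN$ \cite[\S I.3]{NS18}.

We will use Verdier's criterion \cite[Lemma 4.7.1]{Kra10}. Let $\cK_0\subseteq\cK$ be a full stable subcategory such that every map from an object of $\cK_0$ to an object of $\cN$ factors through an object of $\cK_0\cap\cN$. Then $\cK_0/(\cK_0\cap\cN)\to\cK/\cN$ is fully faithful.
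\end{rec}

\begin{rec}\label{rec:groups}
For a profinite group $G$, let $\perm(G;R)$ be the category of discrete $R$-linear representations of the form $R[T]$, with $T$ a finite continuous $G$-set. Then $\DPerm(G;R)\simeq\Ind\Kb(\perm(G;R))$ \cite[\S3]{BG23}. The module $R[G/H]$ corepresents $H$-fixed points. Hence a bounded complex $C$ in $\perm(G;R)$ is contractible if and only if $C^H$ is acyclic for all open $H\leq G$.
\end{rec}

A \emph{finite EI category} is a category with finitely many morphisms in which every endomorphism is invertible. Let $\Pi$ be such a category. We call a functor from $\Pi$ to the category $\Fin$ of finite sets a \emph{$\Pi$-set}.

\begin{defi}
Let $\perm(\Pi;R)$ be the full subcategory of functors from $\Pi$ to $R$-modules on the linearisations $R[F]$ of $\Pi$-sets. A bounded complex $C$ in this category is \emph{pointwise contractible} if $C(x)$ is contractible in $\perm(\Aut(x);R)$ for every $x\in\Pi$. These complexes form a thick tensor ideal $\cN(\Pi)$, and we define
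\[\DPerm(\Pi;R):=\Ind\bigl(\Kb(\perm(\Pi;R))/\cN(\Pi)\bigr).\]
\end{defi}

Restriction along a functor $\Pi'\to\Pi$ preserves pointwise contractible complexes, so the definition is contravariant in $\Pi$. For $\Pi=BG$ we recover $\DPerm(G;R)$.

\begin{defi}\label{def:elementary}
An \emph{elementary square} of $\Pi$-sets, or of sheaves of sets, is a pushout square
\[\begin{tikzcd}
V' \arrow[r,hook] \arrow[d] & V \arrow[d] \\
F' \arrow[r] & F
\end{tikzcd}\]
in which $V'\to V$ is a monomorphism. Its \emph{Mayer--Vietoris complex} is
\[R[V']\longrightarrow R[V]\oplus R[F']\longrightarrow R[F].\]
\end{defi}

\begin{lem}\label{lem:mv}
The Mayer--Vietoris complex of an elementary square of $\Pi$-sets is pointwise contractible.
\end{lem}
\begin{proof}
At $x\in\Pi$ there are decompositions $V(x)=V'(x)\sqcup D$ and $F(x)=F'(x)\sqcup D$ of $\Aut(x)$-sets. The complex is the direct sum of the identity of $R[D]$ and a split exact sequence $R[V'(x)]\to R[V'(x)]\oplus R[F'(x)]\to R[F'(x)]$.
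\end{proof}

For $x\in\Pi$ and $H\leq\Aut(x)$, put $P_{x,H}=R[\Hom(x,-)/H]$. Let $P$ be the sum of all $P_{x,H}$. When $\Pi=BG$, its endomorphism ring is the algebra that Yoshida \cite{Yos83} uses to describe cohomological Mackey functors.

\begin{prop}\label{prop:yoshida}
The $R$-algebra $\End(P)$ is free of finite rank, and $\DPerm(\Pi;R)$ is equivalent to the derived category of right $\End(P)$-modules.
\end{prop}
\begin{proof}
By the Yoneda lemma $\Hom(P_{x,H},M)=M(x)^H$. This gives the first claim, and shows that $P$ is left orthogonal to $\cN(\Pi)$. The endomorphism spectrum of $P$ in the quotient is therefore the discrete ring $\End(P)$. By \cite[Theorem 7.1.2.1]{Lur17} it remains to show that every $R[F]$ lies in the thick subcategory of the quotient generated by $P$.

Write $x\leq y$ if there is a morphism $x\to y$. This is a partial order on isomorphism classes. We induct on the size of an upward closed set $\Sigma$ outside of which $F$ is empty; the case $\Sigma=\emptyset$ is trivial. Choose $x$ minimal in $\Sigma$. Decomposing $F(x)$ into orbits gives a map
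\[V=\coprod\nolimits_k\Hom(x,-)/H_k\longrightarrow F\]
which is bijective at $x$. Let $V'$ and $F'$ be obtained from $V$ and $F$ by making the values on the isomorphism class of $x$ empty. They are subfunctors since $x$ is minimal, and they complete $V\to F$ to an elementary square. The induction hypothesis applies to $V'$ and $F'$, and we conclude by Lemma \ref{lem:mv}.
\end{proof}

\section{\dots and for the Galois category}\label{sec:galois}

We now pass to the limit and express the result in terms of étale sheaves on $S$.

\begin{rec}\label{rec:exodromy}
Let $\Cons(S)$ be the category of constructible étale sheaves of sets on $S$. These are the sheaves represented by algebraic spaces étale and of finite type over $S$, and the étale topos is $\Ind\Cons(S)$ \cite[Exposé IX, \S2]{SGA4}.

We use the exodromy theorem \cite[\S13.7]{BGH} (see also \cite{vDdB24}) in the following form. The profinite category $\Gal(S)$ is given by a cofiltered system $(\Pi_i)_i$ of finite EI categories, and there is an equivalence, natural in $S$,
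\begin{equation}\label{eq:exodromy}
\colim_i\Fun(\Pi_i,\Fin)\simeq\Cons(S).
\end{equation}
The structural functors $\pi_i^*$ preserve finite limits and finite colimits. By naturality, for $s\in S$ there are an object $x\in\Pi_i$ and a continuous homomorphism $G_s\to\Aut(x)$ which identify the stalk $(\pi_i^*F)_{\bar s}$ with $F(x)$.
\end{rec}

\begin{defi}
The category of \emph{derived permutation modules of $\Gal(S)$} is
\[\DPerm(\Gal(S);R):=\colim_i\,\DPerm(\Pi_i;R),\]
where the colimit is taken in presentably symmetric monoidal stable $\infty$-categories.
\end{defi}

\begin{ex}
For $S=\Spec\mathbb C[[t]]$ we can take categories $\Pi_n$ with two objects $s$ and $\eta$, with $\Aut(s)=1$ and $\Aut(\eta)=\mathbb Z/n$, and with a single morphism $s\to\eta$. The fundamental group of $S$ is trivial.
\end{ex}

Let $\perm(S;R)$ be the full subcategory of étale sheaves of $R$-modules on the free sheaves $R[F]$, for $F\in\Cons(S)$. Let $\cN(S)\subseteq\Kb(\perm(S;R))$ consist of the complexes $C$ such that $C_{\bar s}$ is contractible in $\perm(G_s;R)$ for all $s\in S$.

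\begin{lem}\label{lem:colimit}
There is a thick tensor ideal $\cN'\subseteq\cN(S)$ which contains the Mayer--Vietoris complexes of all elementary squares in $\Cons(S)$, and a symmetric monoidal equivalence
\[\DPerm(\Gal(S);R)\simeq\Ind\bigl(\Kb(\perm(S;R))/\cN'\bigr).\]
\end{lem}
\begin{proof}
The Ind-extension of $\pi_i^*$ is a functor from set-valued functors on $\Pi_i$ to étale sheaves. It preserves finite limits and all colimits, so it sends $R[F]$ to $R[\pi_i^*F]$. For a $\Pi_i$-set $F$ and a set-valued functor $A$ on $\Pi_i$, consider the map
\[\colim_{j\to i}\Hom(F|_{\Pi_j},A|_{\Pi_j})\longrightarrow\Hom(\pi_i^*F,\pi_i^*A).\]
By \eqref{eq:exodromy} it is bijective if $A$ has finite values. Both sides commute with filtered colimits in $A$, so it is always bijective. Taking $A=R[F']$ shows that $\colim_i\perm(\Pi_i;R)\simeq\perm(S;R)$.

Both $\Kb$ and Verdier quotients commute with filtered colimits. We thus obtain the equivalence with $\cN'=\colim_i\cN(\Pi_i)$. The description of stalks in Recollection \ref{rec:exodromy} gives $\cN'\subseteq\cN(S)$.

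Finally, consider an elementary square in $\Cons(S)$. The span $F'\leftarrow V'\to V$ comes from some $\Pi_i$. The diagonal $V'\to V'\times_VV'$ becomes invertible at some later stage, and there $V'\to V$ is a monomorphism. Forming the pushout at that stage, we see that the square comes from an elementary square of $\Pi_j$-sets. Now apply Lemma \ref{lem:mv}.
\end{proof}

We will see in Theorem \ref{thm:small} that $\cN'=\cN(S)$. To pass from constructible sheaves to schemes we need one more fact.

\begin{rec}\label{rec:scallop}
Let $F\in\Cons(S)$, viewed as a quasi-compact and quasi-separated algebraic space. By \cite[Proposition 5.7.6]{RG71}, in the form of \cite[Theorem 3.4.2.1]{Lur18}, there are open subspaces $\emptyset=F_0\subseteq\dots\subseteq F_m=F$, affine schemes $V_k$, and étale maps $V_k\to F_k$ which are isomorphisms over the reduced complement of $F_{k-1}$.

Both $V_k$ and its open subscheme $V_k'=V_k\times_{F_k}F_{k-1}$ lie in $\Et_S$. Looking at stalks, we see that $V_k'$, $V_k$, $F_{k-1}$, $F_k$ form an elementary square. Moreover, for $E=\coprod_kV_k$, every field-valued point of $F$ lifts to $E$, and each map $E_{\bar s}\to F_{\bar s}$ has a $G_s$-equivariant section.
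\end{rec}

\section{Sheaves with transfers}\label{sec:transfers}

The aim of this section is to identify $\DPerm(\Gal(S);R)$ with the Nisnevich sheaves with transfers on $\Et_S$. Homotopy invariance plays no role yet.

\begin{rec}\label{rec:cor}
Let $\SmCor(S;R)$ be the category of smooth $S$-schemes and finite correspondences with coefficients in $R$ \cite[\S9]{CD19}. We write $\Rtr(X)$ for the presheaf represented by $X$, and $\EtCor(S;R)$ for the full subcategory on $\Et_S$.

Let $V\in\Et_S$ and $X\in\Sm_S$. Then $\Rtr(V)(X)$ is free on those connected components of $X\times_SV$ which are finite over $X$, and the graph map identifies $\Rtr(V)$ with the free étale sheaf $R[V]$ on $\Sm_S$; see \cite[Lemma 10.2.6]{CD19} and \cite[Corollary 2.1.9, \S3.1]{CD16}. In other words,
\begin{equation}\label{eq:functions}
\Rtr(V)(X)=\{f\colon X\times_SV\to R\text{ locally constant, with support finite over }X\},
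\end{equation}
and restriction maps are given by pullback of functions. It follows that $V\mapsto R[V]$ identifies $\EtCor(S;R)$ with a full symmetric monoidal subcategory of $\perm(S;R)$.
\end{rec}

\begin{rec}\label{rec:sheaves}
Let $\mathcal C$ be $\SmCor(S;R)$ or $\EtCor(S;R)$. As in \cite[Definition 5.10]{Fuh26}, let $\Sh(\mathcal C)$ be the category of additive presheaves of spectra on $\mathcal C$ whose underlying presheaves are Nisnevich sheaves. The sheaf condition amounts to excision for distinguished Nisnevich squares \cite[Theorem 3.7.5.1]{Lur18}. Hence
\[\Sh(\mathcal C)\simeq\Ind(\Kb(\mathcal C)/\cN_0),\]
where $\cN_0$ is the thick subcategory generated by the Mayer--Vietoris complexes of these squares. It is a tensor ideal. Write $a$ for the sheafification functor. The objects $a\Rtr(X)$ are compact generators, so evaluation at $X$ preserves colimits of sheaves.

Since $S$ has finite dimension, equivalences of Nisnevich sheaves are detected on stalks \cite[Theorem 3.18]{CM21}. For $\mathcal C=\SmCor(S;R)$, sheafification commutes with forgetting transfers; see \cite[Propositions 10.3.3, 10.3.9]{CD19} and \cite[Appendix A]{Fuh26}. In particular
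\begin{equation}\label{eq:sections}
(a\Rtr(V))(X)\simeq\RG(X,\Rtr(V)).
\end{equation}
\end{rec}

For $C\in\Kb(\perm(S;R))$, let $y(C)=\map(-,C)$ be the presheaf on $\EtCor(S;R)$ which it represents. Its value on $U$ is the complex of termwise sections $C(U)$.

\begin{lem}\label{lem:stalks}
Let $M$ be an additive presheaf of spectra on $\EtCor(S;R)$.
\begin{enumerate}
\item The map $M\to aM$ is an equivalence on Nisnevich stalks, and $aM\simeq0$ if and only if all stalks of $M$ vanish.
\item The stalk of $y(C)$ at a point $u$ of $U\in\Et_S$ is $(C_{\bar u})^{G_u}$. We have $ay(C)\simeq0$ if and only if $C\in\cN(S)$.
\end{enumerate}
\end{lem}
\begin{proof}
The sections of an étale sheaf over $\Spec\mathcal O^h_{U,u}$ are the $G_u$-fixed points of its stalk at $\bar u$. This gives the formula in (2). Every open subgroup of every $G_s$ is of the form $G_u$. So by Recollection \ref{rec:groups} the stalks of $y(C)$ vanish if and only if $C\in\cN(S)$.

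Distinguished Nisnevich squares in $\Et_S$ are elementary squares, as one checks on geometric fibres. Hence $\cN_0\subseteq\cN'\subseteq\cN(S)$, and all objects of $\Ind\cN_0$ have vanishing stalks. This applies to the fibre of $M\to aM$. A sheaf with vanishing stalks is zero, so (1) follows, and with it the rest of (2).
\end{proof}

\begin{thm}\label{thm:small}
We have $\cN'=\cN(S)$, and $ay$ induces a symmetric monoidal equivalence
\[\DPerm(\Gal(S);R)\simeq\Sh(\EtCor(S;R)).\]
\end{thm}
\begin{proof}
Put $\cK=\Kb(\perm(S;R))$ and let $\cK_0=\Kb(\EtCor(S;R))$ be its full subcategory from Recollection \ref{rec:cor}. Since $\cN_0\subseteq\cN'$, there is a symmetric monoidal functor
\[\Psi\colon\cK_0/\cN_0\longrightarrow\cK/\cN'.\]

We first show that $\Psi$ is fully faithful. Let $N\in\cN'$. By Lemma \ref{lem:stalks} we have $y(N)\in\Ind\cN_0$. If $N$ lies in $\cK_0$, this says that $N\in\cN_0$; thus $\cK_0\cap\cN'=\cN_0$. In general, a map $Q\to N$ with $Q\in\cK_0$ is a map from the compact object $Q$ to $y(N)$ in $\Ind\cK_0$. It factors as $Q\to N_0\to y(N)$ with $N_0\in\cN_0$. By the Yoneda lemma this is a factorisation $Q\to N_0\to N$ in $\cK$. Verdier's criterion now applies.

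Next let $F\in\Cons(S)$, with a filtration as in Recollection \ref{rec:scallop}. By Lemma \ref{lem:colimit} there are cofibre sequences
\[R[V_k']\longrightarrow R[V_k]\oplus R[F_{k-1}]\longrightarrow R[F_k]\]
in $\cK/\cN'$. By induction on $k$, the object $R[F]$ lies in the essential image of $\Psi$. These objects generate $\cK/\cN'$ as a stable category, so $\Psi$ is an equivalence.

Finally, $ay$ annihilates $\cN'$ and restricts to the canonical functor on $\cK_0$. It therefore induces the inverse of $\Ind\Psi$. In particular the kernel of $ay$ is $\cN'$, and it is $\cN(S)$ by Lemma \ref{lem:stalks}.
\end{proof}

\section{Artin motives}\label{sec:artin}

We come to the geometric part of the argument. We first compute enough Nisnevich cohomology to see that sheaves coming from the small site are homotopy invariant, and then deduce the main theorem.

Let $\cW$ be the class of smooth morphisms of finite type with geometrically connected fibres. It is stable under base change and contains the projections $\mathbb A^1_X\to X$.

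\begin{rec}\label{rec:finite}
Let $p\colon T\to Y$ be a finite morphism of noetherian schemes. A scheme finite over a henselian local scheme is a finite disjoint union of henselian local schemes. Hence the higher Nisnevich direct images of $p$ vanish. The stalk of $p_*R$ at a point $u$ of an étale $Y$-scheme is $R^{\pi_0(T\times_Yu)}$.
\end{rec}

\begin{lem}\label{lem:blowup}
Let $Y$ be noetherian and let $Z\subseteq Y$ be closed. Let $\nu\colon Y'\to Y$ be a finite morphism which is a universal homeomorphism over $Y\setminus Z$, and put $Z'=\nu^{-1}(Z)$. Then there is a natural fibre sequence
\[\RG(Y,R)\longrightarrow\RG(Y',R)\oplus\RG(Z,R)\longrightarrow\RG(Z',R).\]
\end{lem}
\begin{proof}
Push the constant sheaves forward to $Y$ and use Recollection \ref{rec:finite}. At a point $u$ lying over $Z$ the sequence of stalks is $R\to R^B\oplus R\to R^B$, with $B=\pi_0(Y'\times_Yu)$. At any other point it is $R\to R\to0$. Both are short exact.
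\end{proof}

A noetherian scheme $Y$ is geometrically unibranch if and only if the irreducible components of every scheme in $\Et_Y$ are pairwise disjoint \cite[Tag 0CB4]{Stacks}. Normal schemes have this property, and it passes to smooth $Y$-schemes \cite[11.3.14]{EGA4}. The next lemma is standard.

\begin{lem}\label{lem:unibranch}
If $Y$ is noetherian and geometrically unibranch, then $H^n(Y,R)=0$ for $n>0$.
\end{lem}
\begin{proof}
Let $j\colon\eta\to Y$ be the inclusion of the finitely many generic points. For $U\in\Et_Y$, the scheme $U_\eta$ consists of the generic points of $U$, so $\pi_0(U_\eta)=\pi_0(U)$. Spectra of fields have no higher Nisnevich cohomology. Thus $\mathbf Rj_*R\simeq R$, and $\RG(Y,R)\simeq\RG(\eta,R)$ is concentrated in degree zero.
\end{proof}

\begin{prop}\label{prop:acyclic}
Let $Y$ be noetherian and let $g\colon X\to Y$ be in $\cW$. Then $g^*\colon\RG(Y,R)\to\RG(X,R)$ is an equivalence.
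\end{prop}
\begin{proof}
Write $Y$ as a cofiltered limit of schemes $Y_\lambda$ of finite type over $\mathbb Z$, with affine transition maps \cite[Theorem C.9]{TT90}. The morphism $g$ descends to a smooth morphism over some $Y_\lambda$. The locus where its fibres are geometrically connected is constructible \cite[9.7.7]{EGA4} and contains the image of $Y$. After increasing $\lambda$ this locus is all of $Y_\lambda$ \cite[8.3.4]{EGA4}. Nisnevich cohomology with constant coefficients turns such limits into colimits. We may therefore assume that $Y$ is of finite type over $\mathbb Z$.

We induct on $\dim Y$, starting with the empty scheme. Let $\nu\colon Y'\to Y$ be the normalisation of $Y_{\mathrm{red}}$. It is finite, and it is a universal homeomorphism outside a nowhere dense closed subscheme $Z$. Apply Lemma \ref{lem:blowup} to these data and to their base change to $X$. Both $Z$ and $Z'$ have smaller dimension than $Y$, so it remains to treat $X\times_YY'\to Y'$.

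These two schemes are normal, so by Lemma \ref{lem:unibranch} they have no higher cohomology. The morphism is open and has connected fibres. It therefore induces a bijection on connected components, and an isomorphism on $H^0$.
\end{proof}

\begin{cor}\label{cor:local}
For $V\in\Et_S$, the presheaf $X\mapsto\RG(X,\Rtr(V))$ on $\Sm_S$ inverts all morphisms in $\cW$.
\end{cor}
\begin{proof}
By Zariski's main theorem \cite[18.12.13]{EGA4}, $V$ is open in a finite $S$-scheme $\bar V$. Let $Z$ be the reduced complement, and let $p$ and $q$ be the structure maps of $\bar V$ and $Z$. Consider the sequence of Nisnevich sheaves on $\Sm_S$
\[0\longrightarrow\Rtr(V)\longrightarrow p_*R\longrightarrow q_*R\longrightarrow0,\]
where the first map extends the functions in \eqref{eq:functions} by zero. It is left exact, because an open and closed subset of $X\times_SV$ is finite over $X$ if and only if it is closed in $X\times_S\bar V$. The last map is surjective on stalks by Recollection \ref{rec:finite}. By the same recollection we obtain a fibre sequence, natural in $X$,
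\[\RG(X,\Rtr(V))\longrightarrow\RG(X\times_S\bar V,R)\longrightarrow\RG(X\times_SZ,R).\]
Now apply Proposition \ref{prop:acyclic} to the last two terms.
\end{proof}

Recall that $\DMeff(S;R)$ is the full subcategory of $\mathbb A^1$-invariant objects of $\Sh(\SmCor(S;R))$. The localisation $L_{\mathbb A^1}$ is symmetric monoidal, and the motive of $X\in\Sm_S$ is $\cM(X)=L_{\mathbb A^1}a\Rtr(X)$. These motives are compact generators. By definition, $\DM^0(S;R)$ is the localising subcategory generated by the $\cM(V)$ with $V\in\Et_S$.

\begin{thm}\label{thm:main}
There is a symmetric monoidal equivalence
\[\DPerm(\Gal(S);R)\simeq\DM^0(S;R)\]
which sends $R[V]$ to $\cM(V)$ for $V\in\Et_S$. It identifies the compact Artin motives with the idempotent completion of $\Kb(\perm(S;R))/\cN(S)$. Moreover, for $X\in\Sm_S$ and $V\in\Et_S$ we have
\begin{equation}\label{eq:maps}
\map(\cM(X),\cM(V))\simeq\RG(X,R[V]).
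\end{equation}
\end{thm}
\begin{proof}
The inclusion $\iota\colon\EtCor(S;R)\to\SmCor(S;R)$ preserves tensor products and distinguished squares. It induces an adjunction
\[\iota_!\colon\Sh(\EtCor(S;R))\rightleftarrows\Sh(\SmCor(S;R))\colon\iota^*,\]
where $\iota^*$ is restriction and $\iota_!$ is symmetric monoidal and sends $a\Rtr(V)$ to $a\Rtr(V)$. Both functors preserve colimits, by Recollection \ref{rec:sheaves}.

The unit at $a\Rtr(V)$ is a map of sheaves under the presheaf $\Rtr(V)|_{\Et_S}$. This presheaf maps by a stalkwise equivalence to the source, by Lemma \ref{lem:stalks}, and to the target, by \eqref{eq:sections}. Thus the unit is an equivalence on generators, and $\iota_!$ is fully faithful.

Let $\cL\subseteq\Sh(\SmCor(S;R))$ consist of the sheaves which invert all morphisms of $\Sm_S$ that lie in $\cW$. This subcategory is stable, closed under colimits, and contained in $\DMeff(S;R)$. By \eqref{eq:sections} and Corollary \ref{cor:local} it contains $a\Rtr(V)$ for every $V\in\Et_S$. Hence $\cM(V)\simeq a\Rtr(V)$, which proves \eqref{eq:maps}. It also follows that $\iota_!$ lands in $\cL$.

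Consequently the symmetric monoidal left adjoint $L_{\mathbb A^1}\iota_!$ agrees with $\iota_!$ and is fully faithful. Its essential image is the localising subcategory generated by the $\cM(V)$. We conclude by Theorem \ref{thm:small} and Lemma \ref{lem:colimit}.
\end{proof}

\begin{rec}\label{rec:pi0}
For $X\in\Sm_S$ there is a factorisation $X\to\pi_0(X/S)\to S$. Here $\pi_0(X/S)$ is an algebraic space, étale and of finite type over $S$, and the first map is smooth with geometrically connected fibres; see \cite[(6.8)]{LMB00} and \cite[Théorème 2.5.2]{Rom11}. The space $\pi_0(X/S)$ need not be separated, but it is an object of $\Cons(S)$.
\end{rec}

\begin{thm}\label{thm:reflection}
An object $M$ of $\DMeff(S;R)$ is an Artin motive if and only if $M(Y)\to M(X)$ is an equivalence for every morphism $X\to Y$ of $\Sm_S$ that lies in $\cW$. The inclusion of Artin motives has a symmetric monoidal left adjoint $L^0$, and under the equivalence of Theorem \ref{thm:main} we have
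\[L^0\cM(X)\simeq R[\pi_0(X/S)].\]
\end{thm}
\begin{proof}
We keep the notation of the previous proof, where we saw that $\DM^0(S;R)\subseteq\cL$.

Let $X\in\Sm_S$ and put $F=\pi_0(X/S)$. Choose $E\to F$ as in Recollection \ref{rec:scallop}, let $E_\bullet$ be its \v Cech nerve, and put $X_\bullet=X\times_FE_\bullet$. Since $F$ is étale over $S$, its diagonal is an open immersion. So $E_n$ is open in the $(n+1)$-fold product of $E$ over $S$, and $X_n$ is open in $X\times_SE_n$. In particular $E_n\in\Et_S$ and $X_n\in\Sm_S$. The maps $X_n\to E_n$ lie in $\cW$, and $X_\bullet$ is the \v Cech nerve of the Nisnevich cover $X_0\to X$. For every $N\in\cL$ we therefore have
\begin{equation}\label{eq:cech}
N(X)\simeq\lim\nolimits_nN(X_n)\simeq\lim\nolimits_nN(E_n).
\end{equation}

Now let $M\in\cL$ and let $N$ be the cofibre of the counit $\iota_!\iota^*M\to M$. Then $N\in\cL$, and $N$ vanishes on $\Et_S$ because $\iota_!$ is fully faithful. By \eqref{eq:cech} it is zero. This proves $\cL=\DM^0(S;R)$.

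Thus Artin motives are the local objects for the maps $\cM(X)\to\cM(Y)$ with $X\to Y$ in $\cW$, and their shifts. This set of maps is stable under tensoring with the generators $\cM(T)$. Hence the localisation $L^0$ exists and is symmetric monoidal \cite[Proposition 2.2.1.9]{Lur17}.

Finally, \eqref{eq:cech} gives $L^0\cM(X)\simeq\colim_n\cM(E_n)$. Each map $E_{\bar s}\to F_{\bar s}$ has an equivariant section, so the augmented simplicial $G_s$-module $R[E_\bullet]_{\bar s}\to R[F]_{\bar s}$ has an equivariant extra degeneracy. By Lemma \ref{lem:stalks}, the map $\colim_n ayR[E_n]\to ayR[F]$ is an equivalence.
\end{proof}

\begin{rem}
For a morphism $f\colon T\to S$ of noetherian schemes of finite dimension, the direct image of effective motives is given by $(f_*M)(X)=M(X\times_ST)$. Theorem \ref{thm:reflection} shows that $f_*$ preserves Artin motives. In particular $\DM^0(S;R)$ contains $f_*\one$ for all finite $f$. These objects are the analogues of the generators used for étale Artin motives in \cite{AZ12,Rui22}.
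\end{rem}

\section{Smooth Artin motives}\label{sec:smooth}

We finally determine how much of Theorem \ref{thm:main} is seen by the fundamental group. In this section $S$ is connected and $G=\piet(S)$, for a fixed geometric base point. For $H\leq G$ open, $S_H$ is the connected finite étale $S$-scheme with fibre $G/H$.

\begin{cons}
Grothendieck's Galois theory identifies $\perm(G;R)$ with the full subcategory of $\perm(S;R)$ on the sheaves $R[V]$ with $V$ finite étale over $S$. By Recollection \ref{rec:cor} we obtain a symmetric monoidal left adjoint
\[\alpha_S\colon\DPerm(G;R)\longrightarrow\DAM(S;R),\qquad R[G/H]\longmapsto\cM(S_H).\]
This is the comparison functor of \cite{Fuh26}. Let $\beta$ be its right adjoint, and put $A_S=\beta(\one)$. This is a commutative algebra in $\DPerm(G;R)$.

By \cite[Corollary 4.8]{Fuh25} we have $\DPerm(G;R)\simeq\Mod_{\underline R}(\Sp^G)$, where $\underline R$ is the constant Mackey functor. So we may also regard $A_S$ as a commutative $\underline R$-algebra in $G$-spectra, with fixed points $A_S^H=\map(R[G/H],A_S)$.
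\end{cons}

\begin{thm}\label{thm:smooth}
We have $A_S^H\simeq\RG(S_H,R)$ for all open $H\leq G$, and there are symmetric monoidal equivalences
\[\DAM(S;R)\simeq\Mod_{A_S}(\DPerm(G;R))\simeq\Mod_{A_S}(\Sp^G).\]
The functor $\alpha_S$ is an equivalence if and only if $H^n(S_H,R)=0$ for all open $H\leq G$ and all $n>0$. This is the case if $S$ is geometrically unibranch, and also if $S$ is henselian local.
\end{thm}
\begin{proof}
By adjunction and \eqref{eq:maps} we have $A_S^H\simeq\map(\cM(S_H),\cM(S))\simeq\RG(S_H,R)$.

For the equivalences we argue as in the proof of \cite[Theorem 5.19]{Fuh26}. The functor $\alpha_S$ sends the compact generators $R[G/H]$ to compact generators. Hence $\beta$ is conservative and preserves colimits. The objects $R[G/H]$ are dualisable, so the projection formula holds. The first equivalence is then \cite[Proposition 5.29]{MNN17}, and the second is \cite[Corollary 3.4.1.9]{Lur17}.

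Under the first equivalence $\alpha_S$ is the free module functor. It is an equivalence if and only if the unit $\one\to A_S$ is one. On $H$-fixed points the unit is the map $R=H^0(S_H,R)\to\RG(S_H,R)$, which gives the criterion.

If $S$ is geometrically unibranch then so is $S_H$, and Lemma \ref{lem:unibranch} applies. If $S$ is henselian local then so is $S_H$, and it has no higher Nisnevich cohomology.
\end{proof}

The henselian case shows that \eqref{eq:fuhrmann} may hold over a particular scheme with several branches. This can no longer happen once we require it to persist under smooth base change.

\begin{thm}\label{thm:unibranch}
For $R\neq0$ the following are equivalent:
\begin{enumerate}
\item The scheme $S$ is geometrically unibranch.
\item For every connected $X\in\Sm_S$, the functor $\alpha_X$ is an equivalence.
\item For every connected $X\in\Sm_S$, there are a profinite group $\Gamma$ and a symmetric monoidal equivalence $\DAM(X;R)\simeq\DPerm(\Gamma;R)$.
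\item For every $X\in\Sm_S$, we have $H^1(X,R)=0$.
\end{enumerate}
\end{thm}
\begin{proof}
Being geometrically unibranch passes to smooth $S$-schemes, so (1) implies (2) by Theorem \ref{thm:smooth}. Clearly (2) implies (3). The group $\Hom(\one,\Sigma\one)$ vanishes in $\DPerm(\Gamma;R)$, and in $\DAM(X;R)$ it is $H^1(X,R)$ by \eqref{eq:maps}. So (3) implies (4).

Suppose that (1) fails. Then some affine scheme $U=\Spec B$ in $\Et_S$ has two distinct irreducible components $U_1$ and $U_2$ with a common point $z$. Let $U'$ be the union of all components other than $U_1$, and put $Z=U_1\cap U'$. We give these closed subsets their reduced structures. The set $Z$ contains no generic point of $U$. By prime avoidance there is a $b\in B$ which vanishes on $Z$ and at no generic point of $U$. Define
\[X=\Spec\bigl(B[t,w]/(tw-b)\bigr)\setminus\{t=w=0\}.\]
The open subschemes $D(t)$ and $D(w)$ cover $X$ and are both isomorphic to $\mathbb G_{m,U}$. Hence $X\in\Sm_S$.

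Their intersection is the part of $D(t)$ on which $b$ is invertible. So for $k=1,2$ the scheme $X_{U_k}$ is a union of two irreducible open subsets which meet, and it is connected. On the other hand, $X_Z$ is the disjoint union of $D(t)_Z$ and $D(w)_Z$. Lemma \ref{lem:blowup}, applied to $X_{U_1}\to X$ and the closed subscheme $X_{U'}$, gives an exact sequence
\[H^0(X_{U_1},R)\oplus H^0(X_{U'},R)\longrightarrow H^0(X_Z,R)\longrightarrow H^1(X,R).\]
Choose a point of $D(t)$ and a point of $D(w)$ above $z$. Both lie in the connected scheme $X_{U_1}$, and both lie in the connected scheme $X_{U_2}\subseteq X_{U'}$. Every function in the image of the first map thus takes the same value at these two points. The characteristic function of $D(t)_Z$ does not, so it has non-zero image in $H^1(X,R)$. Hence (4) fails.
\end{proof}

We end with some explicit cases in which \eqref{eq:fuhrmann} fails. Assume $R\neq0$.

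\begin{ex}\label{ex:nodal}
Let $S$ be a plane cubic over a field with a split node. Its normalisation $\mathbb P^1$ has two points above the node. Lemmas \ref{lem:blowup} and \ref{lem:unibranch} and formula \eqref{eq:maps} give
\[\Hom_{\DAM(S;R)}(\one,\Sigma\one)\cong H^1(S,R)\cong R.\]
Hence there is no symmetric monoidal equivalence between $\DAM(S;R)$ and $\DPerm(\Gamma;R)$, for any profinite group $\Gamma$.

Now let $S$ be the real projective cubic with affine equation $y^2=x^3-x^2$. Its normalisation has a single point above the singularity, with residue field $\mathbb C$. So $S$ is unibranch, and $H^n(S,R)=0$ for $n>0$. However, its finite étale cover $S_{\mathbb C}$ has a split node, so $\alpha_S$ is not an equivalence. Thus in Theorem \ref{thm:smooth} it is not enough to test $H=G$, and `geometrically unibranch' cannot be weakened to `unibranch'.
\end{ex}

\begin{ex}\label{ex:complex}
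Let $K$ be a simply connected finite simplicial complex on the vertices $0,\dots,m$. For a face $\sigma$, let $\mathbb P^\sigma\subseteq\mathbb P^m_{\mathbb C}$ be the corresponding coordinate subspace, and let $S_K$ be the union of these subspaces. The space $S_K(\mathbb C)$ is the homotopy colimit of the simply connected spaces $\mathbb P^\sigma(\mathbb C)$ over the face poset of $K$. It is therefore simply connected, and $\piet(S_K)=1$ by the Riemann existence theorem.

On $S_K$ the constant sheaf $R$ is the homotopy limit of the direct images of the constant sheaves on the $\mathbb P^\sigma$. This can be checked on stalks, where it holds because the faces $\sigma$ with $\mathbb P^\sigma$ containing a given point have a smallest element. By Lemma \ref{lem:unibranch} we obtain $A_{S_K}\simeq\lim_\sigma R\simeq C^*(K;R)$ as commutative algebras, and so
\[\DAM(S_K;R)\simeq\Mod_{C^*(K;R)}(\Sp).\]
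For example, $\Hom(\one,\Sigma^2\one)\cong R$ over the simply connected surface $x_0x_1x_2x_3=0$ in $\mathbb P^3_{\mathbb C}$.
\end{ex}

\begin{rem}
The criterion of Theorem \ref{thm:smooth} is also needed wherever \cite[Theorem 5.41]{Fuh26} relies on \eqref{eq:fuhrmann}. This includes rational coefficients, as Example \ref{ex:nodal} shows. The comparisons in \cite{Fuh26} between equivariant spectra and sheaves on the finite étale site do not involve $\DAM(S;R)$, and our examples do not affect them.
\end{rem}

\end{document}
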